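\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sn}{\mathbb{S}_n}
\newcommand{\Kn}{\mathcal{K}_n}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ln}{\mathcal{L}_n}
\newcommand{\tLn}{\widetilde{\mathcal{L}}_n}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\sln}{\mathfrak{sl}_n}
\newcommand{\gln}{\mathfrak{gl}_n}
\newcommand{\p}{\partial}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Simplicity of tensor $\Sn$-modules]{A short proof of the simplicity
criterion for tensor modules over divergence zero vector fields on a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

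\begin{abstract}
Let $\Sn$, $n\ge2$, be the Lie algebra of divergence zero vector fields on the
$n$-dimensional torus. Dubsky, Guo, Yao and Zhao determined when the
$\Sn$-module $P\ot V$ is simple, where $P$ is a simple module over the Weyl
algebra of the torus and $V$ is a simple $\sln$-module. They also gave an
isomorphism criterion in the nonminuscule case, and found minimal and maximal
submodules in the minuscule case. We derive all of these results from one lemma
on the leading coefficient of a polynomial in a single variable. The minuscule
case is reduced to this lemma by Cartan's homotopy formula.
\end{abstract}

\maketitle

\noindent{\em Keywords:} divergence zero vector fields, Weyl algebra, tensor
module, simple module, Cartan's formula.

\smallskip
\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B65, 17B66.

\section{Introduction}

The ground field is $\C$, and $n\ge2$ is an integer. Put
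$A_n=\C[x_1^{\pm1},\dots,x_n^{\pm1}]$ and $\p_i=x_i\frac{\p}{\p x_i}$. We write
$\Kn$ for the Weyl algebra over $A_n$, $W_n$ for the Lie algebra of derivations
of $A_n$, and $\Sn$ for its subalgebra of divergence zero vector fields.

Tensor modules, introduced by Shen \cite{Sh} and Larsson \cite{La}, are a basic
source of simple modules over Lie algebras of vector fields. For $W_n$ and
finite-dimensional coefficients, their simplicity was decided by Eswara Rao
\cite{E}, and a shorter proof was given by Guo and Zhao \cite{GZ}. Liu, L\"u and
Zhao \cite{LLZ} extended the criterion by allowing any simple $\Kn$-module $P$
in place of the functions. Weight tensor modules over $\Sn$ were studied by
Talboom \cite{T}, by Liu, Guo and Wei \cite{LGW}, and more recently by Eswara
Rao and Pal \cite{EP}.

The general case for $\Sn$ is due to Dubsky, Guo, Yao and Zhao \cite{DGYZ}. Let
$P$ be a simple $\Kn$-module and $V$ a simple $\sln$-module. They proved that
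$P\ot V$ is simple precisely when either $V$ is not an exterior power of $\C^n$,
or $V$ is trivial and $P=\sum_i\p_iP$. They also settled the isomorphism problem
when $V$ is not an exterior power, and described minimal and maximal submodules
when it is. These results are Theorem 3.3, Proposition 3.4 and Theorem 4.16 of
\cite{DGYZ}. Hu and L\"u \cite{HL} later obtained their analogues for vector
fields on $\C^n$. Here we give short proofs of all three results.

The proofs in \cite{DGYZ} expand a product of two vector fields as a quartic
polynomial in $n$ variables, and use several of its coefficients. The longest
part concerns the simplicity of the modules of exact forms. It needs an
auxiliary operator whose vanishing is checked in seven cases, a reduction to
lowest weight vectors, and an argument with exponents confined to a half-space.
We replace these steps by Lemma \ref{key}, which has a one-line computation.
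Applied to a submodule, the lemma handles the nonminuscule modules and the case
of trivial $V$. Applied to the graph of an isomorphism, it gives the isomorphism
criterion. Applied to the preimage of a submodule under the de Rham
differential, it gives the simplicity of the exact forms. Beyond the definition
of the modules, we need only Schur's lemma, the PBW theorem and the highest
weight theory of finite-dimensional $\sln$-modules.

Several ingredients come from earlier work. Extracting a leading coefficient
from a product of two vector fields is the method of \cite{LLZ,DGYZ}. The
operators $E_{ij}^2$ and $\p_ix^s\p_i$ are obtained in this way in \cite{DGYZ},
and \cite{HL} obtains $E_{ij}^2$ from a cubic in one variable. Our subspace
$N^\circ$ is a coordinate-free version of the space
$\{w\mid P\ot w\subseteq N\}$ used in these three papers. For $W_n$, Cartan's
formula appears as a congruence in the proof of \cite[Lemma 3.4]{LLZ}. Our
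contribution is the form of Lemma \ref{key}, which separates the two factors of
the product, and its use on graphs and preimages.

Section 2 fixes the notation and proves the key lemma. Section 3 treats the
nonminuscule modules (Theorem \ref{simple} and Proposition \ref{iso}). Section 4
treats the minuscule modules (Theorem \ref{minuscule}).

\section{Tensor $\Sn$-modules and their submodules}

\subsection{The Lie algebra $\sln$}
Elements of $\C^n$ are column vectors, $e_1,\dots,e_n$ is the standard basis,
$(u|v)=u^Tv$, and $E_{ij}=e_ie_j^T$. Put $h_i=E_{ii}-E_{i+1,i+1}$. Let
$V(\lambda)$ be the simple $\sln$-module of highest weight $\lambda$, let
$\delta_1,\dots,\delta_{n-1}$ be the fundamental weights, and set
$\delta_0=\delta_n=0$. Then $V(\delta_k)\cong\bigwedge^k\C^n$ for $0\le k\le n$.

The set
\[
\X=\{ru^T\mid 0\ne r\in\Z^n,\ u\in\C^n,\ (u|r)=0\}
\]
spans $\sln$, since for $i\ne j$ it contains $E_{ij}$ and
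$(e_i+e_j)(e_i-e_j)^T=E_{ii}-E_{jj}-E_{ij}+E_{ji}$. For $X\in\sln$, the symbol
$X^2$ always denotes the square in $U(\sln)$.

\subsection{The algebras $\Kn$ and $\Sn$}
For $r\in\Z^n$ and $u\in\C^n$, put $x^r=x_1^{r_1}\cdots x_n^{r_n}$ and
$\p_u=\sum_iu_i\p_i$, and let $\mh=\{\p_u\mid u\in\C^n\}$. In $\Kn$ we have
\[
[\p_u,x^r]=(u|r)x^r,\qquad \Kn=\C[\p_1,\dots,\p_n]A_n=A_n\oplus\Kn\mh .
\]
The vector fields $D(u,r)=x^r\p_u$ span $W_n$, and those with $(u|r)=0$ span
$\Sn$. In particular, $\mh\subseteq\Sn$.

\subsection{Tensor modules}
Let $\B=\Kn\ot U(\sln)$. By Shen's construction \cite{Sh}, every $\B$-module is
an $\Sn$-module, with
\begin{equation}\label{action}
D(u,r)\ \text{ acting as }\ x^r(\p_u+ru^T)=(\p_u+ru^T)x^r
\qquad\text{for }(u|r)=0 .
\end{equation}
For a $\Kn$-module $P$ and an $\sln$-module $V$, this gives the $\Sn$-module
$\F(P,V)=P\ot V$. When $P$ and $V$ are simple, $\F(P,V)$ is called
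\emph{minuscule} if $V\cong V(\delta_k)$ for some $0\le k\le n-1$, and
\emph{nonminuscule} otherwise. We begin with a standard fact.

\begin{lemma}\label{Bsimple}
If $P$ and $V$ are simple, then $\F(P,V)$ is a simple $\B$-module.
\end{lemma}

\begin{proof}
Since $P$ has countable dimension, Dixmier's version of Schur's lemma gives
$\operatorname{End}_{\Kn}P=\C$. So every $\Kn$-homomorphism $P\to P\ot V$ has
the form $p\mapsto p\ot w$. As a $\Kn$-module, $P\ot V$ is a direct sum of
copies of $P$. A nonzero $\B$-submodule therefore contains a copy of $P$, that
is, some $P\ot w$ with $w\neq0$. It then contains $P\ot U(\sln)w=P\ot V$.
\end{proof}

For an $\Sn$-submodule $N$ of a $\B$-module $F$, let $N^\circ$ be the largest
$\Kn$-submodule of $F$ contained in $N$. Since $\mh N\subseteq N$, we have
\begin{equation}\label{core}
N^\circ=\{y\in F\mid x^sy\in N\text{ for all }s\in\Z^n\}.
\end{equation}

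\begin{lemma}\label{stable}
Both $\Kn N$ and $N^\circ$ are $\B$-submodules of $F$.
\end{lemma}

\begin{proof}
By \eqref{action}, an element $X=ru^T\in\X$ acts as
\[
x^{-r}D(u,r)-\p_u=D(u,r)x^{-r}-\p_u .
\]
Hence $XN\subseteq\Kn N$ and $XN^\circ\subseteq N$. As $X$ commutes with $\Kn$,
it preserves $\Kn N$ and $N^\circ$. Finally, $\X$ spans $\sln$.
\end{proof}

\begin{corollary}\label{test}
Let $P$ and $V$ be simple, and let $N$ be an $\Sn$-submodule of $\F(P,V)$.
\begin{itemize}
\item[(a)] If $N^\circ\ne0$, then $N=\F(P,V)$.
\item[(b)] If $N\ne0$ and $T:V\to V'$ is a nonzero linear map, then
$(1\ot T)N\ne0$.
\end{itemize}
\end{corollary}

\begin{proof}
By Lemmas \ref{Bsimple} and \ref{stable}, each of $N^\circ$ and $\Kn N$ is
either zero or $\F(P,V)$. This proves (a). In (b), the map $1\ot T$ is
$\Kn$-linear and is nonzero on $\F(P,V)=\Kn N$, so it is nonzero on $N$.
\end{proof}

The next lemma produces elements of $N^\circ$.

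\begin{lemma}\label{key}
Let $N$ be an $\Sn$-submodule of a $\B$-module $F$, and let $0\ne r\in\Z^n$ and
$v\in\C^n$ satisfy $(v|r)=0$. Suppose that $y(t)=y_0+ty_1+\dots+t^my_m$, with
all $y_i\in F$, satisfies
\[
x^{tr}y(t)\in N\qquad\text{for all }t\in\Z .
\]
Then $(rv^T)y_m\in N^\circ$. If $\sln$ acts as zero on $F$, then also
$\p_v\Kn y_m\subseteq N$.
\end{lemma}

\begin{proof}
The matrix $J=(vr^T-rv^T)/(r|r)$ is skew-symmetric, and $Jr=v$. Hence
$D(Ja,a)\in\Sn$ for every $a\in\Z^n$. Fix $s\in\Z^n$ and take $a=s-tr$. By
\eqref{action}, $N$ contains
\[
D(Ja,a)\,x^{tr}y(t)=\bigl(\p_{Js}-t\p_v+(s-tr)(Js-tv)^T\bigr)\,x^sy(t)
\]
for all $t\in\Z$. The right side is a polynomial in $t$, so all its coefficients
lie in $N$. The coefficient of $t^{m+2}$ is $x^s(rv^T)y_m$, and \eqref{core}
gives the first assertion.

If $\sln$ acts as zero, the matrix term vanishes, and the coefficient of
$t^{m+1}$ is $-\p_vx^sy_m$. Applying $\C[\p_1,\dots,\p_n]$, which preserves $N$
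and commutes with $\p_v$, gives the second assertion.
\end{proof}

\section{Simplicity of the nonminuscule modules}

Let $N$ be an $\Sn$-submodule of a $\B$-module, and let $X=ru^T\in\X$. For
$y\in N$ and $t\in\Z$ we have $x^{tr}(\p_uy+tXy)=D(u,tr)y\in N$. Lemma
\ref{key} with $v=u$ therefore gives
\begin{equation}\label{square}
X^2N\subseteq N^\circ\qquad\text{for all }X\in\X .
\end{equation}
The modules on which these squares vanish are easy to identify.

\begin{lemma}\label{squarezero}
Let $V$ be a simple $\sln$-module with $X^2V=0$ for all $X\in\X$. Then
$V\cong V(\delta_k)$ for some $0\le k\le n-1$.
\end{lemma}

\begin{proof}
Choose a basis $X_1,\dots,X_l$ of $\sln$ inside $\X$, and a vector
$0\neq w\in V$. By the PBW theorem, the vectors $X_1^{a_1}\cdots X_l^{a_l}w$
with $a_i\in\{0,1\}$ span $V$. So $V$ is finite-dimensional, and
$V\cong V(\lambda)$ with all $\lambda(h_i)$ nonnegative integers. Since
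$E_{n1}^2$ kills the highest weight vector, $\mathfrak{sl}_2$-theory gives
\[
\lambda(h_1)+\dots+\lambda(h_{n-1})=\lambda(E_{11}-E_{nn})\le1 .
\]
Thus $\lambda$ is zero or fundamental.
\end{proof}

\begin{theorem}\label{simple}
Let $P$ be a simple $\Kn$-module, and let $V$ be a simple $\sln$-module with
$V\not\cong V(\delta_k)$ for all $0\le k\le n-1$. Then $\F(P,V)$ is a simple
$\Sn$-module.
\end{theorem}

\begin{proof}
By Lemma \ref{squarezero}, there is $X\in\X$ with $X^2V\ne0$. Let $N$ be a
nonzero submodule. Then $X^2N\ne0$ by Corollary \ref{test}(b), so $N^\circ\ne0$
by \eqref{square}. Corollary \ref{test}(a) gives $N=\F(P,V)$.
\end{proof}

\begin{proposition}\label{iso}
Let $P$ and $V$ be as in Theorem \ref{simple}. Let $P'$ be a simple
$\Kn$-module and $V'$ a simple $\sln$-module. Then $\F(P,V)\cong\F(P',V')$ as
$\Sn$-modules if and only if $P\cong P'$ and $V\cong V'$.
\end{proposition}

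\begin{proof}
Only the necessity needs proof. Write $F=\F(P,V)$ and $F'=\F(P',V')$, and let
$\Gamma\subseteq F\oplus F'$ be the graph of an $\Sn$-isomorphism
$\varphi:F\to F'$. It is an $\Sn$-submodule of the $\B$-module $F\oplus F'$.
Choose $X\in\X$ with $X^2V\ne0$. By Lemma \ref{stable} and \eqref{square}, the
projection of $\Gamma^\circ$ to $F$ is a $\B$-submodule containing $X^2F\ne0$.
By Lemma \ref{Bsimple} it equals $F$. As $\Gamma$ is a graph, this forces
$\Gamma^\circ=\Gamma$, so $\varphi$ is $\B$-linear.

Over $\Kn$, the modules $F$ and $F'$ are direct sums of copies of $P$ and $P'$
respectively. Hence $P\cong P'$. Restricting to $\sln$ instead gives
$V\cong V'$.
\end{proof}

\section{Submodules of the minuscule modules}

In this section $P$ is a simple $\Kn$-module, and
\[
\Omega^k=P\ot{\textstyle\bigwedge^k}\C^n=\F(P,V(\delta_k)),\qquad 0\le k\le n .
\]
Since $\gln$ acts on $\bigwedge^k\C^n$, the rule
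$D(u,r)\mapsto x^r(\p_u+ru^T)$, for arbitrary $u$ and $r$, extends the action of
$\Sn$ on $\Omega^k$ to $W_n$.

On $\bigwedge\C^n$, let $\varepsilon_a$ be left multiplication by $a\in\C^n$,
and let $\iota_u$ be the odd derivation with $\iota_ua=(u|a)$. Then
$\varepsilon_a\iota_u+\iota_u\varepsilon_a=(u|a)$, and the matrix $ru^T$ acts as
$\varepsilon_r\iota_u$. The de Rham differential on $\bigoplus_k\Omega^k$ is
$d=\sum_i\p_i\varepsilon_{e_i}$, and $d_k$ denotes its restriction to
$\Omega^k$. It satisfies
\[
d^2=0,\qquad d\,x^r=x^r(d+\varepsilon_r),\qquad d\,\iota_u+\iota_ud=\p_u .
\]
The last two identities give Cartan's formula
\begin{equation}\label{cartan}
D(u,r)=d\,x^r\iota_u+x^r\iota_u\,d ,
\end{equation}
which also shows that $d$ commutes with $W_n$. Following \cite{LLZ,DGYZ}, put
$\Ln(P,0)=0$, $\Ln(P,k)=d\,\Omega^{k-1}$ for $1\le k\le n$, and
\[
\tLn(P,k)=\{y\in\Omega^k\mid W_ny\subseteq\Ln(P,k)\},\qquad 0\le k\le n-1 .
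\]
The following facts are in \cite{LLZ}. We include their short proof.

\begin{lemma}\label{kernel}
For $0\le k\le n-1$, we have $d_k\ne0$ and $\tLn(P,k)=\ker d_k$.
\end{lemma}

\begin{proof}
Since $[\p_n,x_n]=x_n$ is invertible, there is $p\in P$ with $\p_np\ne0$. Then
$d(p\ot e_1\wedge\dots\wedge e_k)\ne0$.

Formula \eqref{cartan} gives $\ker d_k\subseteq\tLn(P,k)$. Conversely, if
$y\in\tLn(P,k)$, then $W_n$ kills $dy$. So does
$E_{ii}=x_i^{-1}D(e_i,e_i)-D(e_i,0)$ for each $i$. As $\sum_iE_{ii}$ acts on
$\Omega^{k+1}$ as the scalar $k+1$, we get $dy=0$.
\end{proof}

We first treat $\Omega^0=P$. Here $D(u,r)\in\Sn$ acts as $\p_ux^r$, so
$\Sn P\subseteq\mh P$. Thus every subspace containing $\mh P$ is a submodule.
Moreover $\mh P\ne0$, because $d_0\neq0$.

\begin{proposition}\label{functions}
If $N$ is an $\Sn$-submodule of $P$ with $\mh N\ne0$, then $\mh P\subseteq N$.
\end{proposition}

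\begin{proof}
Choose $p\in N$ and $j$ with $\p_jp\ne0$. Let $u\in\Z^n$ be any vector with
$\p_up\ne0$, and take $0\ne r\in\Z^n$ with $(u|r)=0$. Then
$x^{tr}\p_up=D(u,tr)p\in N$ for all $t\in\Z$. By Lemma \ref{key},
\[
\p_uP=\p_u\Kn\p_up\subseteq N .
\]
Such vectors $u$ span $\C^n$: they include $e_j$ and, for each $i$, at least one
of $e_i$ and $e_i+e_j$. Hence $\mh P\subseteq N$.
\end{proof}

Next we turn to the exact forms of degree $2\le k\le n-1$.

\begin{proposition}\label{exact}
For $2\le k\le n-1$, every nonzero $\Sn$-submodule $N$ of $\ker d_k$ contains
$\Ln(P,k)$.
\end{proposition}

\begin{proof}
Consider the $\Sn$-submodule $M=\{y\in\Omega^{k-1}\mid dy\in N\}$. For
$\omega\in N$ and $t\in\Z$, formula \eqref{cartan} and $d\omega=0$ give
\[
d(x_1^t\iota_{e_2}\omega)=D(e_2,te_1)\omega\in N .
\]
Thus $x_1^t\iota_{e_2}\omega\in M$ for all $t$. Lemma \ref{key}, with $r=e_1$,
$v=e_3$ and $m=0$, yields $E_{13}\iota_{e_2}N\subseteq M^\circ$.

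Since $3\le k+1\le n$, the map $E_{13}\iota_{e_2}$ is nonzero on
$\bigwedge^k\C^n$: it sends $e_2\wedge e_3\wedge\dots\wedge e_{k+1}$ to
$e_1\wedge e_4\wedge\dots\wedge e_{k+1}$ (to $e_1$ if $k=2$). So $M^\circ\ne0$
by Corollary \ref{test}(b), and $M=\Omega^{k-1}$ by Corollary \ref{test}(a).
This says that $\Ln(P,k)\subseteq N$.
\end{proof}

We can now assemble the result on minuscule modules. Let $A_n'=\mh A_n$ be the
span of the monomials $x^r$ with $r\ne0$.

\begin{theorem}\label{minuscule}
Let $P$ be a simple $\Kn$-module. As $\Sn$-modules:
\begin{itemize}
\item[(a)] $\F(P,V(\delta_0))=P$ is simple if and only if $\mh P=P$.
\item[(b)] $\F(P,V(\delta_k))$ is not simple for $1\le k\le n-1$.
\item[(c)] If $P\not\cong A_n$, the nonzero submodules of $P$ are exactly the
subspaces containing $\mh P$, and $\mh P$ is the only simple one. If
$P\cong A_n$, then $P\cong A_n'\oplus\C$, with $A_n'$ simple and $\C$ trivial.
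\item[(d)] If $P\not\cong A_n$, then $\mh\Ln(P,1)$ is the only simple submodule
of $\Ln(P,1)$. If $P\cong A_n$, then $\Ln(P,1)=\mh\Ln(P,1)\cong A_n'$. Thus
$\Ln(P,1)$ is simple if and only if $\mh P=P$ or $P\cong A_n$.
\item[(e)] $\Ln(P,k)$ is simple for $2\le k\le n-1$, and $\tLn(P,k)$ is a
maximal submodule of $\F(P,V(\delta_k))$ for $1\le k\le n-1$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $\ker d_0=\{p\in P\mid\mh p=0\}$. If this space is nonzero, then $P$ is
a quotient of the simple $\Kn$-module $\Kn/\Kn\mh\cong A_n$, so $P\cong A_n$.
For $P=A_n$ we have $\ker d_0=\C$, a trivial submodule complementary to
$\mh P=A_n'$. In all cases, then, $\mh P\cap\ker d_0=0$, and Proposition
\ref{functions} shows that $\mh P$ is simple. If $P\not\cong A_n$, the same
proposition shows that $\mh P$ lies in every nonzero submodule. This proves (a)
and (c).

Part (d) follows, because $\Ln(P,1)\cong P/\ker d_0$ is isomorphic to $P$ if
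$P\not\cong A_n$, and to $A_n'=\mh A_n'$ otherwise.

For $1\le k\le n-1$, Lemma \ref{kernel} gives
\[
0\ne\Ln(P,k)\subseteq\ker d_k=\tLn(P,k)\ne\Omega^k ,
\]
which proves (b). The first assertion of (e) now follows from Proposition
\ref{exact}. For the second, note that $\Omega^k/\tLn(P,k)\cong\Ln(P,k+1)$. If
$k\le n-2$, this module is simple by the first assertion. If $k=n-1$, it equals
$\mh P\ot\bigwedge^n\C^n\cong\mh P$, which was shown above to be simple.
\end{proof}

\end{document}
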